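\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newcommand{\bb}{\mathfrak b}
\newcommand{\dd}{\mathfrak d}
\newcommand{\cc}{\mathfrak c}
\newcommand{\sss}{\mathfrak s}
\newcommand{\uu}{\mathfrak u}
\newcommand{\aaa}{\mathfrak a}
\newcommand{\aB}{\mathfrak a_{\mathrm{Borel}}}
\newcommand{\ac}{\mathfrak a_{\mathrm{closed}}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\U}{\mathcal U}
\newcommand{\VV}{\mathcal V}
\newcommand{\X}{\mathcal X}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathbb L}
\newcommand{\MM}{\mathbb M}
\newcommand{\fr}{\mathbf P}
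\newcommand{\cube}{[\omega]^\omega}
\newcommand{\re}{{\upharpoonright}}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\non}{non}

\title{Bounding, domination, and Borel almost disjointness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E17, 03E35, 03E15, 03E55}
\keywords{maximal almost disjoint family, cardinal invariants, ultrapowers of forcing notions}

\begin{document}

\begin{abstract}
We study how far the Borel almost disjointness number can exceed the bounding number. From a measurable cardinal we obtain models of $\bb=\dd=\kappa<\aB=\lambda$ for regular $\aleph_2\le\kappa<\lambda$, with no restriction on the gap. Without large cardinals we obtain $\bb=\kappa<\aB=\kappa^+$ for every regular uncountable $\kappa$. We also prove that $\non(\mathcal M)=\aleph_1$ implies $\ac=\aleph_1$.
\end{abstract}

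\maketitle

\section{Introduction}

Two infinite subsets of $\omega$ are \emph{almost disjoint} (a.d.) if their intersection is finite. An infinite family of pairwise a.d.\ sets is \emph{MAD} if no infinite set is a.d.\ from all its members, and $\aaa$ is the least size of a MAD family. We write $\bb$, $\dd$, $\sss$ and $\uu$ for the bounding, dominating, splitting and ultrafilter numbers. The following invariants come from the work of Brendle and Khomskii \cite{BK}.

\begin{Def}
$\aB$ is the least number of Borel subsets of $\cube$ whose union is a MAD family. $\ac$ is defined in the same way from closed subsets of $\cube$.
\end{Def}

We have $\aleph_1\le\aB\le\ac\le\aaa\le\cc$, the first inequality being due to Mathias \cite{Ma}. Castro and Guzm\'an \cite{CG} improved the lower bound to the distributivity number $\mathfrak h$. Although $\bb\le\aaa$, the Hechler model satisfies $\ac<\bb$ \cite{BK}.

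Brendle and Raghavan \cite{BR} proved that $\bb<\ac$ is consistent, and they repeated the question from \cite{BK} whether $\bb<\aB$ is consistent. Guzm\'an and Kalajdzievski \cite{GK} later obtained $\aleph_1=\uu<\aaa$ and extended their method to closed families. In these models the continuum is the successor of a cardinal bounding $\bb$, and the separation obtained is by one cardinal.

The only wider gap for $\ac$ that we know of is in a remark of Raghavan and Shelah \cite[Section 3]{RS}. They state without proof that Shelah's ultrapower method \cite{Sh} gives $\bb=\dd=\kappa<\ac=\lambda$ when $\kappa$ lies \emph{above a measurable cardinal}. In that situation $\aB=\ac$, because every Borel set is a union of $\dd$ compact sets. Shelah's template model of $\aleph_2=\dd<\aaa$ in \cite{Sh} needs no large cardinal, but it concerns $\aaa$ only.

Our main result, Theorem \ref{thm:gap} in Section \ref{sec:gap}, brings the wide gap down to $\aleph_2$. From one measurable cardinal we force
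\[
\bb=\dd=\sss=\uu=\kappa<\aB=\ac=\aaa=\cc=\lambda,
\]
where the regular cardinal $\kappa$ can be $\aleph_2$ or anything larger, and the regular cardinal $\lambda>\kappa$ is arbitrary. For instance, $\dd=\aleph_m<\aB=\aleph_n$ is consistent whenever $2\le m<n<\omega$. The value $\aleph_2$ is optimal, since $\dd=\aleph_1$ implies $\ac=\aleph_1$ \cite{RS}, and even $\aaa=\aleph_1$ by a recent theorem of Pelayo G\'omez \cite{PG}.

In Section \ref{sec:ccc} we force $\bb=\kappa<\aB=\kappa^+$ for any regular uncountable $\kappa$, including $\aleph_1$, without large cardinals. This answers the question from \cite{BK,BR}. Both consistency proofs rest on the lemmas about analytic families in Section \ref{sec:analytic}.

Section \ref{sec:split} gives a restriction on all such models. Brendle and Raghavan derived $\ac=\aleph_1$ from a club-splitting sequence of partitions of length $\omega_1$. We remove the club requirement. It follows that each of $\non(\mathcal M)=\aleph_1$ and $\non(\mathcal N)=\aleph_1$ implies $\ac=\aleph_1$.

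One would like to have $\bb=\kappa<\aB=\lambda$ for all regular uncountable $\kappa<\lambda$, relative to ZFC alone. We fall short of this in two ways: for $\lambda>\kappa^+$ we use a measurable cardinal, and we do not reach $\kappa=\aleph_1$. See Section \ref{sec:open}.

\section{Analytic almost disjoint families}\label{sec:analytic}

All filters contain the cofinite sets. For $X\subseteq\cube$, let $X^\perp$ be the set of all $b\in\cube$ that are a.d.\ from every member of $X$. Analytic sets are reinterpreted from their codes in forcing extensions. For analytic $X$ the statement $b\in X^\perp$ is $\mathbf\Pi^1_1$, hence absolute. The first lemma is a form of the tree argument of T\"ornquist \cite{To}.

\begin{Lemma}\label{lem:constant}
Let $\varphi:\omega^\omega\to\cube$ be continuous with a.d.\ range, and let $Y\subseteq\omega^\omega$ be closed. Suppose that $\bigcup\varphi[O]\cap\bigcup\varphi[O']$ is infinite for all non-empty relatively open $O,O'\subseteq Y$. Then $\varphi$ is constant on $Y$.
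\end{Lemma}

\begin{proof}
Otherwise there are non-empty basic relatively clopen sets $O_0,O'_0\subseteq Y$ with $\varphi[O_0]\cap\varphi[O'_0]=\emptyset$. Given $O_k$ and $O'_k$, choose $n_k\ge k$ in $\bigcup\varphi[O_k]\cap\bigcup\varphi[O'_k]$. By continuity there are non-empty basic sets $O_{k+1}\subseteq O_k$ and $O'_{k+1}\subseteq O'_k$ of diameter at most $2^{-k}$ such that $n_k\in\varphi(y)$ for all $y\in O_{k+1}\cup O'_{k+1}$. Let $y\in\bigcap_kO_k$ and $y'\in\bigcap_kO'_k$. Then $\varphi(y)\ne\varphi(y')$, but both sets contain every $n_k$. This is a contradiction.
\end{proof}

\begin{Lemma}\label{lem:cover}
Let $X$ be an analytic a.d.\ family and let $\U$ be an ultrafilter disjoint from $X$. There are sets $E_k\notin\U$, for $k\in\omega$, such that every member of $X$ is contained in some $E_k$. Hence, in any forcing extension, every pseudo-intersection of $\U$ belongs to $X^\perp$.
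\end{Lemma}

\begin{proof}
We may assume that $X$ is the range of a continuous $\varphi:\omega^\omega\to\cube$. Call $Z\subseteq\omega^\omega$ \emph{covered} if there are countably many sets outside $\U$ such that each member of $\varphi[Z]$ is contained in one of them. Let $Y$ be the complement of the union of all covered basic open sets. Then $\omega^\omega\setminus Y$ is covered.

If a basic open set $O$ meets $Y$, then $\bigcup\varphi[O\cap Y]\in\U$, since otherwise $O$ would be covered. So $\varphi$ is constant on $Y$ by Lemma \ref{lem:constant}. If $Y$ were non-empty, the constant value would lie in $\U\cap X$. Thus $Y=\emptyset$, which proves the first assertion. That every member of $X$ is contained in some $E_k$ is a $\mathbf\Pi^1_1$ statement, and the second assertion follows.
\end{proof}

\begin{Def}
Let $E$ be a stationary subset of a regular uncountable cardinal. A one-to-one sequence $\langle a_i:i\in E\rangle$ in $\cube$ is \emph{stationarily Luzin} if $\bigcup_{i\in S}a_i\cap\bigcup_{i\in S'}a_i$ is infinite for all stationary $S,S'\subseteq E$.
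\end{Def}

\begin{Lemma}\label{lem:thin}
If $\langle a_i:i\in E\rangle$ is stationarily Luzin and $X$ is an analytic a.d.\ family, then $T=\{i\in E:a_i\in X\}$ is nonstationary.
\end{Lemma}

\begin{proof}
Suppose $T$ is stationary. Write $X$ as the range of a continuous $\varphi$, and for $i\in T$ choose $y_i$ with $\varphi(y_i)=a_i$. Let $Y$ be the closed set of points each of whose neighborhoods contains $y_i$ for stationarily many $i$. As $\omega^\omega$ is second countable, $\{i\in T:y_i\notin Y\}$ is nonstationary. So every non-empty relatively open subset of $Y$ contains $y_i$ for stationarily many $i$. By Lemma \ref{lem:constant}, $\varphi$ is constant on $Y$. This is impossible because the $a_i$ are distinct.
\end{proof}

\section{Consistency of $\aleph_2=\dd<\aB$}\label{sec:gap}

Throughout this section assume GCH, let $\mu$ be measurable, and let $\mu<\kappa<\lambda$ be regular. Let $j:V\to M$ be the ultrapower embedding given by a normal measure on $\mu$, so that $M$ is closed under $\mu$-sequences. Put $E=\{i<\mu:\cf(i)>\omega\}$.

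We begin with an outline. The ccc part of the forcing is Shelah's construction for $\uu<\aaa$ (see \cite{Sh} and the exposition \cite{Br07}). One takes an iteration of length $\kappa$ and passes to its ultrapower $\lambda$ times. We present it in full, since we need its finite support structure. Each ultrapower adds an ``average'' of a given $\mu$-sequence of reals.

Two further ideas are needed. First, averaging $\mu$ members of a MAD family achieves nothing if they all lie in one Borel piece of the family. Lemma \ref{lem:luzin} provides a sequence for which this cannot happen. Second, that lemma applies to a mere fragment of the family. This allows us to collapse $\mu$ afterwards without creating small MAD families.

\begin{Def}
A poset is \emph{stemmed} if each condition $q$ is assigned a finite partial function $\st(q)$ from ordinals to $\omega$, its \emph{stem}, in such a way that $q$ and $q'$ are compatible whenever $\st(q)\cup\st(q')$ is a function. In that case we call the two stems \emph{compatible}.
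\end{Def}

Stemmed posets are ccc by the $\Delta$-system lemma, and they remain stemmed in outer models. In a finite support iteration $\langle\PP_\alpha,\dot\Q_\alpha\rangle$ of stemmed posets, call $p$ \emph{determined} if $p\re\alpha$ decides $\st(p(\alpha))$ for each $\alpha$ in the support of $p$. Determined conditions are dense. The stem of such a $p$ is the disjoint union of the decided stems, indexed by pairs of ordinals. Induction along the finitely many coordinates involved gives the following.
\begin{itemize}
\item[$(*)$] If $p$ and $p'$ are determined and have compatible stems, and $r\in\PP_\delta$ extends $p\re\delta$ and $p'\re\delta$, then $r$, $p$ and $p'$ have a common extension.
\end{itemize}
In particular, the determined conditions form a stemmed poset.

For an ultrafilter $\U$, the Laver forcing $\LL(\U)$ consists of the trees of increasing sequences in which every node extending the trunk has its set of immediate successors in $\U$. It is stemmed: let the stem be a single number coding the trunk. The generic function $\ell$ is dominating, and $\ran(\ell)$ is a pseudo-intersection of $\U$. Moreover, if $A\in\U\otimes\U$ is in the ground model, then $(\ell(n),\ell(n+1))\in A$ for all but finitely many $n$.

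\begin{Def}
A \emph{frame} is a finite support iteration $\fr=\langle\PP_\alpha,\dot\Q_\alpha:\alpha<\kappa\rangle$ of stemmed posets, with limit $\PP_\kappa$, such that for every successor ordinal $\alpha<\kappa$:
\begin{enumerate}
\item $\dot\Q_\alpha=\LL(\dot\U_\alpha)$, where $\dot\U_\alpha$ names an ultrafilter; we write $\ell_\alpha$ for the generic function;
\item $\PP_\alpha$ forces $\ran(\ell_\beta)\in\dot\U_\alpha$ for all successor ordinals $\beta<\alpha$.
\end{enumerate}
The remaining iterands are called \emph{blocks}. We take their conditions to be ordinals.

For frames $\fr$ and $\fr'$, write $\fr\le\fr'$ if, for all $\alpha<\kappa$, $\PP_\alpha$ is a complete suborder of $\PP'_\alpha$ and $\PP'_\alpha$ forces:
\begin{enumerate}
\item[(3)] if $\alpha$ is a successor, then $\dot\U_\alpha\subseteq\dot\U'_\alpha$;
\item[(4)] otherwise, $\dot\Q_\alpha$ is a suborder of $\dot\Q'_\alpha$ with the same stems and the same incompatibility relation, and every maximal antichain of $\dot\Q_\alpha$ that lies in $V^{\PP_\alpha}$ is maximal in $\dot\Q'_\alpha$.
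\end{enumerate}
\end{Def}

Frames exist. Take trivial blocks, and note that the sets $\ran(\ell_\beta)$ are decreasing modulo finite sets.

Clause (3) implies the conclusion of (4) for the Laver iterands. Only maximality needs an argument, which we recall. Let $A\in V^{\PP_\alpha}$ be a maximal antichain of $\LL(\U_\alpha)$. Give a node $s$ rank $0$ if it lies in a member of $A$ and extends the trunk of that member. Give it rank at most $\rho$ if $s^\frown n$ has rank below $\rho$ for $\U_\alpha$-many $n$. Every node has a rank, since otherwise the unranked nodes would yield a condition incompatible with all members of $A$. Hence every tree in $\LL(\U'_\alpha)$ has a node of rank $0$ extending its trunk, and so is compatible with a member of $A$.

By the standard lemmas on parallel finite support iterations (see \cite{BF}), completeness of $\PP_\alpha$ in $\PP'_\alpha$ therefore follows by induction on $\alpha\le\kappa$ from (3) and (4) below $\alpha$. The relation $\le$ is transitive, and the reals $\ell_\alpha$ are the same for $\fr$ and $\fr'$.

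\begin{Lemma}\label{lem:limit}
Every increasing chain $\langle\fr^\xi:\xi<\eta\rangle$ of frames of limit length has an upper bound $\fr^\eta$. If $\cf(\eta)>\omega$, it can be chosen so that $\bigcup_{\xi<\eta}\PP^\xi_\kappa$ is dense in $\PP^\eta_\kappa$.
\end{Lemma}

\begin{proof}
Define $\fr^\eta$ by recursion on $\alpha$. If $\alpha$ is a successor, let $\dot\U^\eta_\alpha$ name an ultrafilter extending $\bigcup_{\xi<\eta}\dot\U^\xi_\alpha$. This secures (2) and (3). Otherwise let $\dot\Q^\eta_\alpha$ name $\bigcup_{\xi<\eta}\dot\Q^\xi_\alpha$. Any two of its conditions lie in a common $\dot\Q^\xi_\alpha$, so it is stemmed and (4) holds.

Suppose $\cf(\eta)>\omega$. We show by induction that $\bigcup_\xi\PP^\xi_\alpha$ is dense in $\PP^\eta_\alpha$. Limit steps and steps through blocks are immediate. At a Laver step, the ccc and the induction hypothesis show that each tree of $V^{\PP^\eta_\alpha}$ lies in some $V^{\PP^\xi_\alpha}$. The trace of $\U^\eta_\alpha$ on that model is $\U^\xi_\alpha$. So $\LL(\U^\eta_\alpha)$ is the union of the posets $\LL(\U^\xi_\alpha)$, as required.
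\end{proof}

\begin{Lemma}\label{lem:ultrapower}
For every frame $\fr$ there is a frame $\fr'\ge\fr$ such that $\PP'_\kappa$ is forcing equivalent to $j(\PP_\kappa)$, with the inclusion of $\PP_\kappa$ corresponding to $j$. Consequently, if $G'$ is $\PP'_\kappa$-generic and $G=G'\cap\PP_\kappa$, then in $V[G']$ the map $j$ lifts to an elementary embedding of $V[G]$ into a generic extension of $M$.
\end{Lemma}

\begin{proof}
Write $j(\fr)=\langle\R_\zeta,\dot{\mathbb S}_\zeta:\zeta<j(\kappa)\rangle$. This is a finite support iteration of stemmed posets, in $V$ as well as in $M$. Each $\R_\zeta$ is thus ccc in $V$, its antichains belong to $M$, and $V^{\R_\zeta}$ and $M^{\R_\zeta}$ have the same reals.

For $\alpha\le\kappa$ put $\alpha^-=\sup\{j(\beta)+1:\beta<\alpha\}$. Since $\kappa>\mu$ is regular, $\kappa^-=j(\kappa)$. So the intervals $[\alpha^-,j(\alpha)]$, for $\alpha<\kappa$, partition $j(\kappa)$. We regroup the iteration along these intervals.

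If $\alpha$ is a successor, then $\alpha^-=j(\alpha)$, and we let $\dot\Q'_\alpha=\LL(j(\dot\U_\alpha))$. Otherwise let $\dot\Q'_\alpha$ consist of the determined conditions of the part of the iteration indexed by $[\alpha^-,j(\alpha)]$, computed in $V^{\R_{\alpha^-}}$. This poset is stemmed by $(*)$. The resulting iteration $\PP'_\alpha$ is equivalent to $\R_{\alpha^-}$ for every $\alpha\le\kappa$, and (1) and (2) hold by elementarity.

Supports are finite, so $j$ maps $\PP_\alpha$ into $\R_{\alpha^-}$. Antichains are countable, so this is a complete embedding. Let $H$ be $\R_{j(\alpha)}$-generic. Then $G_\alpha=j^{-1}[H]$ depends only on $H\cap\R_{\alpha^-}$, and $j$ lifts to $V[G_\alpha]\to M[H]$. The lifted map fixes every real, which gives (3).

Suppose $\alpha$ is not a successor. The lifted map sends $\Q_\alpha$ into $\mathbb S_{j(\alpha)}$. It preserves and reflects order and incompatibility, and it sends each maximal antichain in $V[G_\alpha]$ \emph{onto} a maximal antichain, because the antichain is countable. It changes stems only by applying $j$ to their domains. Now send the ordinal $q\in\Q_\alpha$ to the condition of $\Q'_\alpha$ with support $\{j(\alpha)\}$ and value $j(q)$. This map lies in $V[H\cap\R_{\alpha^-}]$. As $H$ was arbitrary, it has the properties just listed. Rename the conditions of $\Q'_\alpha$, and the points in the domains of their stems, so that this map becomes a stem-preserving inclusion. Then (4) holds, and the inclusion of $\PP_{\alpha+1}$ in $\PP'_{\alpha+1}$ corresponds to $j$.
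\end{proof}

Starting from a frame $\fr^0$ with trivial blocks, build an increasing chain $\langle\fr^\xi:\xi\le\lambda\rangle$. Use Lemma \ref{lem:ultrapower} at successor stages and the construction of Lemma \ref{lem:limit} at limit stages. Since $\lambda^\mu=\lambda$, induction shows that each $\PP^\xi_\kappa$ has a dense subset of size at most $\lambda$.

From now on we omit the superscript $\lambda$. Fix a $\PP_\kappa$-generic $G$, and put $W=V[G]$ and $W_\gamma=V[G\cap\PP_\gamma]$. In $W$ we have $\cc\le\lambda$, and every real lies in some $W_\gamma$ with $\gamma<\kappa$.

\begin{Lemma}\label{lem:average}
In $W$, let $\langle a_i:i\in E\rangle$ be a sequence in $\cube$, and let $\X$ be a family of fewer than $\lambda$ analytic subsets of $\cube$. Suppose $\{i\in E:a_i\notin X^\perp\}$ is nonstationary for each $X\in\X$. Then $\bigcap_{X\in\X}X^\perp\neq\emptyset$.
\end{Lemma}

\begin{proof}
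By the ccc and Lemma \ref{lem:limit}, there is $\xi<\lambda$ such that $W'=V[G\cap\PP^\xi_\kappa]$ contains the sequence $\bar a=\langle a_i:i\in E\rangle$ and a code for each member of $\X$. Using Lemma \ref{lem:ultrapower}, lift $j$ to $W'$ inside $W$. As $\mu\in j(E)$, we may put $b=j(\bar a)(\mu)\in\cube$.

Let $X\in\X$. By the ccc there is a club $C\subseteq\mu$ in $V$ such that $a_i\in X^\perp$ for all $i\in C\cap E$. This also holds in $W'$, by absoluteness. Now $\mu\in j(C\cap E)$, and $j$ fixes the code of $X$. So $b\in X^\perp$ in the target model, and hence in $W$.
\end{proof}

The next lemma is the main step. It may be compared with Dow's theorem that under PFA every MAD family contains a Luzin subfamily \cite{Dow}.

\begin{Lemma}\label{lem:luzin}
In $W$, let $\VV$ be an ultrafilter and let $\B\subseteq\cube$ be disjoint from $\VV$. Suppose that for every $\gamma<\kappa$ some member of $\B$ has infinite intersection with every set in $\VV\cap W_\gamma$. Then $W$ contains a stationarily Luzin sequence $\langle a_i:i\in E\rangle$ of members of $\B$.
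\end{Lemma}

\begin{proof}
Let $p^*\in G$ force the hypotheses for names $\dot\VV$ and $\dot\B$, and work in $V$. Using the ccc, choose a continuous increasing sequence $\langle\gamma_i:i\le\mu\rangle$ below $\kappa$ and $\PP_{\gamma_{i+1}}$-names $\dot a_i$, for $i<\mu$, such that $p^*$ forces:
\begin{itemize}
\item[$(\dagger)$] $\dot a_i\in\dot\B$, and $\dot a_i$ has infinite intersection with every set in $\dot\VV\cap W_{\gamma_i}$.
\end{itemize}
Put $\delta=\gamma_\mu$. Since $\omega\setminus\dot a_i$ is forced to be in $\dot\VV$, the condition $p^*$ forces $\dot a_i\notin W_{\gamma_i}$. So the $\dot a_i$ are forced to be distinct.

Suppose, towards a contradiction, that $m\in\omega$ and some $p\le p^*$ forces that $\dot S,\dot S'\subseteq E$ are stationary and
\begin{equation}\label{eq:separate}
\bigcup_{i\in\dot S}\dot a_i\cap\bigcup_{i\in\dot S'}\dot a_i\subseteq m.
\end{equation}
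The set $I$ of those $i\in E$ which some extension of $p$ forces into $\dot S'$ is stationary. For $i\in I$ choose an ordinal $h(i)$ with $i<h(i)<\mu$ and a determined condition $p_i\le p$ forcing $i\in\dot S'$ and $h(i)\in\dot S$. Let $\dot D_i$ be a $\PP_{\gamma_i}$-name for
\[
\{k\in\omega:\exists q\in\PP_\delta\ (q\le p_i\re\delta,\ \ q\re\gamma_i\in\dot G,\ \ q\Vdash k\in\dot a_i)\}.
\]
Then $p_i$ forces $\dot a_i\subseteq\dot D_i$. By $(\dagger)$, it forces $\omega\setminus\dot D_i\notin\dot\VV$, that is, $\dot D_i\in\dot\VV$.

Each $i\in I$ has uncountable cofinality, and $\PP_{\gamma_i}$ is the union of the $\PP_{\gamma_{i'}}$ with $i'<i$. So $\dot D_i$ is equivalent to a $\PP_{\gamma_{i'}}$-name for some $i'<i$. By Fodor's lemma and the $\Delta$-system lemma, there are $i_0<\mu$ and $J\subseteq I\setminus i_0$ of size $\mu$ such that:
\begin{itemize}
\item for all $i\in J$, $\dot D_i$ is equivalent to a $\PP_{\gamma_{i_0}}$-name;
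\item the conditions $p_i$, for $i\in J$, have pairwise compatible stems.
\end{itemize}
Fix $i\in J$. Then choose $i'\in J$ so large that $h(i)<i'$ and $p_i\re\delta\in\PP_{\gamma_{i'}}$.

By $(*)$, $p_i$ and $p_{i'}$ are compatible. Let $G^*$ be any generic filter containing both, and evaluate the names by $G^*$. The set $D_{i'}$ belongs to $\VV$ and to $V[G^*\cap\PP_{\gamma_{h(i)}}]$. By $(\dagger)$ there is $k\ge m$ in $a_{h(i)}\cap D_{i'}$. Let $q\in\PP_\delta$ witness $k\in D_{i'}$. Since $\dot a_{h(i)}$ is a $\PP_{\gamma_{i'}}$-name, there is $r\in G^*\cap\PP_{\gamma_{i'}}$ that extends $q\re\gamma_{i'}$ and $p_i\re\delta$ and forces $k\in\dot a_{h(i)}$.

The condition $r'=r\cup q\re[\gamma_{i'},\delta)$ belongs to $\PP_\delta$. It extends $p_i\re\delta$ and $p_{i'}\re\delta$, and it forces $k\in\dot a_{h(i)}\cap\dot a_{i'}$. By $(*)$, the conditions $r'$, $p_i$ and $p_{i'}$ have a common extension. That extension also forces $h(i)\in\dot S$ and $i'\in\dot S'$, contradicting \eqref{eq:separate}.
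\end{proof}

\begin{Theorem}\label{thm:gap}
Assume GCH. Let $\mu$ be measurable and let $\mu<\kappa<\lambda$ be regular. There is a forcing extension that preserves $\aleph_1$ and all cardinals and cofinalities above $\mu$, in which $\mu^+=\aleph_2$ and
\[
\bb=\dd=\sss=\uu=\kappa<\aB=\ac=\aaa=\cc=\lambda.
\]
\end{Theorem}

\begin{proof}
Let $\mathbb C$ be the collapse $\mathrm{Coll}(\omega_1,\mu)$ \emph{as computed in $V$}, and let $K$ be $\mathbb C$-generic over $W$. In $V$, the poset $\mathbb C$ is countably closed and $\PP_\kappa$ is ccc. By Easton's lemma, $\mathbb C$ adds no $\omega$-sequences over $W$. As $|\mathbb C|=\mu$, the assertions about cardinals hold in $W[K]$. The models $W$ and $W[K]$ have the same reals, and hence the same analytic sets. In particular $\cc\le\lambda$ in $W[K]$.

Since $\kappa$ remains regular, any fewer than $\kappa$ reals lie in a single $W_\gamma$. The $\ell_\alpha$ form a scale of length $\kappa$, and no set in $W_\alpha$ splits $\ran(\ell_\alpha)$. The sets $\ran(\ell_\alpha)$ generate the ultrafilter $\U=\bigcup_\alpha\U_\alpha$, which belongs to $W$. Together with $\sss\le\dd$ and $\bb\le\uu$, this gives $\bb=\dd=\sss=\uu=\kappa$.

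It remains to show $\aB\ge\lambda$. Suppose that, in $W[K]$, $\X$ is a family of fewer than $\lambda$ analytic sets whose union $\A$ is MAD. Choose distinct $c_m\in\A$ for $m\in\omega$. The sequence $\langle c_m:m\in\omega\rangle$ lies in $W$. Let $c_m(n)$ be the $n$th element of $c_m$, and define in $W$ the ultrafilter
\[
\VV=\{A\subseteq\omega:\{(m,n):c_m(n)\in A\}\in\U\otimes\U\}.
\]
Each member of $\A$ is a.d.\ from all but at most one $c_m$, so $\VV\cap\A=\emptyset$.

Let $\gamma<\kappa$ be a successor ordinal with $\langle c_m:m\in\omega\rangle\in W_\gamma$. Following a device from \cite{ST}, put
\[
b_\gamma=\{c_{\ell_\gamma(n)}(\ell_\gamma(n+1)):n\in\omega\}.
\]
This set is infinite. As $\U\cap W_\gamma=\U_\gamma$, it is almost contained in every member of $\VV\cap W_\gamma$. By maximality, some $a^\gamma\in\A$ has infinite intersection with $b_\gamma$, and hence with every member of $\VV\cap W_\gamma$.

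Fix a $\mathbb C$-name $\dot\A\in W$ for $\A$. For $t\in\mathbb C$ let $\B_t=\{a\in\cube:t\Vdash a\in\dot\A\}$. Then $\B_t\in W$ and $\A=\bigcup_{t\in K}\B_t$. Since $|\mathbb C|<\kappa$, there is $t\in K$ such that $a^\gamma\in\B_t$ for cofinally many $\gamma<\kappa$. So Lemma \ref{lem:luzin} applies in $W$ to $\VV$ and $\B_t$. It gives a sequence $\langle a_i:i\in E\rangle\in W$ of members of $\A$ that is stationarily Luzin in $W$.

Let $X\in\X$. By Lemma \ref{lem:thin}, applied in $W$, the set $\{i\in E:a_i\in X\}$ is nonstationary in $W$. For every other $i\in E$ we have $a_i\in X^\perp$, because $\A$ is a.d.

Finally, since $|\mathbb C|<\lambda$, there is a family $\mathcal Y\in W$ of fewer than $\lambda$ analytic sets with $\X\subseteq\mathcal Y$. Working in $W$, discard from $\mathcal Y$ every $X$ for which $\{i\in E:a_i\notin X^\perp\}$ is stationary. No member of $\X$ is discarded. Lemma \ref{lem:average} now gives an infinite set that is a.d.\ from every member of $\A$, a contradiction.
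\end{proof}

Taking $\kappa=\mu^+$ gives $\dd=\uu=\aleph_2$, with $\aB$ as large as we please.

\section{Consistency of $\bb<\aB$ without large cardinals}\label{sec:ccc}

By Lemma \ref{lem:cover}, a MAD family made of analytic pieces is destroyed as soon as one diagonalizes an ultrafilter disjoint from it. So no separate treatment of the pieces is needed. The required ultrafilter goes back to Brendle \cite{Br98}. We include a short construction, which uses ideas from \cite{BR,GHM,GK} and needs no auxiliary Cohen reals. As usual, $\MM(\U)$ denotes Mathias--Prikry forcing with $\U$.

\begin{Lemma}\label{lem:canjar}
Assume that $\cc=\kappa$ is regular and that $B$ is an unbounded $\le^*$-increasing $\kappa$-sequence of increasing functions. For every infinite a.d.\ family $\A$ there is an ultrafilter $\U$, disjoint from $\A$, such that $B$ remains unbounded after forcing with $\MM(\U)$.
\end{Lemma}

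\begin{proof}
For a set $X$ of non-empty finite subsets of $\omega$, let $\C(X)$ be the compact set of all $Z\subseteq\omega$ that meet every member of $X$. If $\U$ is an ultrafilter, then $\C(X)\subseteq\U$ if and only if every set in $\U$ contains a member of $X$.

Call a proper filter \emph{small} if it is the union of fewer than $\kappa$ compact sets. Call it \emph{admissible} if, in addition, it generates a proper filter together with the complements of all members of $\A$. We build an increasing sequence $\langle\F_\xi:\xi<\kappa\rangle$ of admissible filters, starting with the cofinite filter and taking unions at limits. Each sequence $\langle X_n:n\in\omega\rangle$ of sets of non-empty finite sets is considered at some stage $\xi$.

At that stage let $\F$ be generated by $\F_\xi\cup\bigcup_n\C(X_n)$. If $\F$ is not admissible, put $\F_{\xi+1}=\F_\xi$. Suppose it is admissible. Then there are small filters $\G_k\supseteq\F$, for $k\in\omega$, such that the complement of each finite union of members of $\A$ lies in some $\G_k$. Indeed, if there are distinct $\F$-positive sets $a_k\in\A$, let $\G_k$ be generated by $\F$ and $a_k$. If only finitely many members of $\A$ are $\F$-positive, let every $\G_k$ be generated by $\F$ and their complements.

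Write each $\G_k$ as a union of fewer than $\kappa$ compact sets. Let $L\subseteq\G_k$ be one of these, and let $n\in\omega$. If $F\in L$ and $F\subseteq Z_1\cup\dots\cup Z_n$, then some $Z_l$ contains a member of $X_n$. Otherwise each $\omega\setminus Z_l$ would lie in $\C(X_n)\subseteq\G_k$, and $\G_k$ would be improper. By compactness there is a number $g_L(n)$, independent of $F,Z_1,\dots,Z_n$, such that this member of $X_n$ can be chosen inside $g_L(n)$.

There are fewer than $\kappa$ functions $g_L$, so some $f\in B$ satisfies $f\not\le^*g_L$ for all $L$. Put
\[
Y_m=\{s:\exists n\ge m\ (s\in X_n\text{ and }s\subseteq f(n))\},
\]
and let $\F_{\xi+1}$ be generated by $\F\cup\bigcup_m\C(Y_m)$. The sets $\C(Y_m)$ increase with $m$. So to see that $\F_{\xi+1}$ is admissible, it suffices to check that $F\cap Z_1\cap\dots\cap Z_r\ne\emptyset$ whenever $F\in L\subseteq\G_k$ and $Z_1,\dots,Z_r\in\C(Y_m)$. If this fails, the complements of the $Z_l$ cover $F$. Choosing $n\ge m,r$ with $f(n)>g_L(n)$, we find a member of $Y_m$ disjoint from some $Z_l$, which is absurd.

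Let $\U$ be an ultrafilter containing all the $\F_\xi$ and the complements of all members of $\A$. By construction, if $\C(X_n)\subseteq\U$ for all $n$, then there is $f\in B$ with the following property: every $U\in\U$ contains, for infinitely many $n$, some $t\in X_n$ with $t\subseteq f(n)$.

Suppose some condition of $\MM(\U)$ forces that $\dot g\in\omega^\omega$ dominates $B$. Then there are a finite set $s$, a number $m$ and a cofinal $B'\subseteq B$ such that, for each $f'\in B'$, some condition $(s,U_{f'})$ forces $f'(n)\le\dot g(n)$ for all $n\ge m$. Let $X_n$ be the set of non-empty finite sets $t$ above $s$ such that some condition with first coordinate $s\cup t$ forces $\dot g(n)\le\max t$. Every set in $\U$ contains a member of $X_n$. So we obtain $f\in B$ as above.

Choose $f'\in B'$ with $f\le^*f'$. There are $n\ge m$ with $f(n)\le f'(n)$ and $t\in X_n$ with $t\subseteq U_{f'}\cap f(n)$. A condition witnessing $t\in X_n$ is compatible with $(s,U_{f'})$. A common extension forces $f'(n)\le\dot g(n)\le\max t<f(n)$, a contradiction.
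\end{proof}

\begin{Theorem}\label{thm:ccc}
Assume GCH, and let $\kappa$ be regular and uncountable. There is a ccc extension in which $\bb=\kappa$ and $\aB=\cc=\kappa^+$.
\end{Theorem}

\begin{proof}
First add $\kappa$ Hechler reals with finite support. This gives $\cc=\kappa$, $2^\kappa=\kappa^+$ and a sequence $B$ as in Lemma \ref{lem:canjar}. Continue with a finite support iteration of length $\kappa^+$ of ccc posets of size at most $\kappa$, keeping $B$ unbounded. By the usual bookkeeping, every object of the following two kinds in the final model is considered at some stage.
\begin{itemize}
\item A set of fewer than $\kappa$ functions. We dominate it using a suborder of Hechler forcing of size less than $\kappa$. A poset of that size keeps $B$ unbounded.
\item A set of at most $\kappa$ codes for analytic subsets of $\cube$. If the union $\A$ of the coded sets in the current model is an infinite a.d.\ family, we force with the poset $\MM(\U)$ of Lemma \ref{lem:canjar}. The lemma applies because $\cc=\kappa$ at every proper stage.
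\end{itemize}
An unbounded, countably directed family of increasing functions that stays unbounded at all earlier stages of a finite support ccc iteration stays unbounded at a limit stage \cite[Section 6.5]{BJ}. So in the final model $\bb=\kappa$ and $\cc\le\kappa^+$.

Suppose that in the final model $\X$ is a family of at most $\kappa$ analytic sets with MAD union. At the stage where the codes were considered, their union was a.d. It was also infinite, since inclusion of an analytic set in a given finite set is absolute. So we added a pseudo-intersection $b$ of an ultrafilter disjoint from every $X\in\X$, as interpreted at that stage. By Lemma \ref{lem:cover}, $b\in X^\perp$ in the final model for all $X\in\X$. This contradicts maximality.
\end{proof}

\section{Splitting partitions and closed almost disjointness}\label{sec:split}

\begin{Def}
A set $\Pi\subseteq\omega^\omega$ is an \emph{$\omega$-splitting family of partitions} if for all infinite sets $Y_n\subseteq\omega$, $n\in\omega$, there is $\pi\in\Pi$ such that $Y_n\cap\pi^{-1}(v)$ is infinite for all $n,v\in\omega$.
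\end{Def}

Every club-splitting sequence of partitions of length $\omega_1$, in the sense of \cite{BR}, yields such a family. In the proof below we attach a.d.\ sets to splitting patterns, as in the construction of completely separable families in \cite{MRS}. The new point is that each set is decoded continuously from its own pattern.

\begin{Theorem}\label{thm:split}
If there is an $\omega$-splitting family of partitions of size $\aleph_1$, then $\ac=\aleph_1$.
\end{Theorem}

\begin{proof}
List the family as $\langle\pi_\beta:\beta<\omega_1\rangle$, repeating each member cofinally often. We may assume that all fibers of $\pi_0$ are infinite. For $y\in\omega$ define $\hat y\in2^{\omega_1\times\omega}$ by setting $\hat y(\beta,v)=1$ if and only if $\pi_\beta(y)=v$. We abbreviate $\eta\re(\gamma\times\omega)$ to $\eta\re\gamma$. Fix the following:
\begin{itemize}
\item a bijection $e_\delta:\omega\to\delta$ for each countable limit ordinal $\delta>0$; write $u^\delta_k=\{e_\delta(l):l<k\}$;
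\item a regressive function $s$ on these limit ordinals that takes every value on a stationary set;
\item a bijection $(y,m)\mapsto\langle y,m\rangle$ from $\{(y,m)\in\omega^2:m\le y\}$ onto $\omega$.
\end{itemize}

By recursion on $\delta<\omega_1$ we define continuous maps $a_\delta:2^{\delta\times\omega}\to\mathcal P(\omega)$. If $\delta$ is zero or a successor, $a_\delta$ is constantly $\emptyset$. Otherwise, given $\eta$, put $\beta_0=s(\delta)$ and proceed as follows. At step $k$ take the least $v$ with $\eta(\beta_k,v)=1$, write $v=\langle y_k,m\rangle$, and put $\beta_{k+1}=e_\delta(m)$. Accept $y_k$ if
\begin{enumerate}
\item $y_k>y_l$ for all $l<k$;
\item $\hat y_k$ agrees with $\eta$ on $u^\delta_k\times k$;
\item $y_k\notin a_\gamma(\eta\re\gamma)$ for all $\gamma\in u^\delta_k$.
\end{enumerate}
Stop if there is no such $v$ or if $y_k$ is not accepted. Let $a_\delta(\eta)$ be the set of accepted numbers.

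Only finitely many initial runs of this procedure end by accepting a given $y$, and each occurs for a clopen set of $\eta$. So $a_\delta$ is continuous. Its range is compact, and therefore $X_\delta=\ran(a_\delta)\cap\cube$ is closed in $\cube$.

Put $\A=\bigcup_{\delta<\omega_1}X_\delta$. Let $\gamma\le\delta$, and suppose $a_\delta(\eta)$ and $a_\gamma(\eta')$ are infinite and distinct. If $\eta'\neq\eta\re\gamma$, they are a.d.\ by (2). Otherwise $\gamma<\delta$, and they are a.d.\ by (3). Thus $\A$ is an a.d.\ family.

Suppose that $Y\in\cube$ is a.d.\ from every member of $\A$. Call a finite partial function $\sigma$ from $\omega_1\times\omega$ to $2$ \emph{good} if $Y_\sigma=\{y\in Y:\sigma\subseteq\hat y\}$ is infinite. A good function has a good extension to any further coordinate. For $\gamma<\omega_1$ choose $\beta(\gamma)\ge\gamma$ such that every fiber of $\pi_{\beta(\gamma)}$ has infinite intersection with $Y_\sigma$, for every good $\sigma$ with domain in $\gamma\times\omega$. Choose a limit ordinal $\delta$ that is closed under $\gamma\mapsto\beta(\gamma)$ and satisfies $s(\delta)=\beta(0)$.

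We construct ordinals $\gamma_k<\delta$ with $u^\delta_k\subseteq\gamma_k$, increasing good functions $\sigma_k$ with domain in $\gamma_k\times\omega$, and numbers $y_k\in Y$. Start with $\gamma_0=0$ and $\sigma_0=\emptyset$, and write $\beta_k=\beta(\gamma_k)$.

At step $k$, let $Z$ be the set of $\eta\in2^{\gamma_k\times\omega}$ that extend $\sigma_k$ and have only good finite restrictions. This set is compact and non-empty. It is covered by the closed sets
\[
Z_N=\Big\{\eta\in Z:Y\cap\bigcup_{\gamma\in u^\delta_k}a_\gamma(\eta\re\gamma)\subseteq N\Big\},\qquad N\in\omega.
\]
By the Baire category theorem there are $N$ and a good $\sigma\supseteq\sigma_k$, with domain in $\gamma_k\times\omega$, such that every $\eta\in Z$ extending $\sigma$ lies in $Z_N$. We may assume that the domain of $\sigma$ includes $u^\delta_k\times k$.

Choose $\gamma_{k+1}<\delta$ above $\beta_k$ and $e_\delta(k)$, and let $m$ satisfy $e_\delta(m)=\beta(\gamma_{k+1})$. Choose $y_k\in Y_\sigma$ above $N$, $m$ and all earlier $y_l$. Put $v=\langle y_k,m\rangle$. Extend $\sigma$ to $\sigma_{k+1}$ by giving $(\beta_k,v)$ the value $1$ and each $(\beta_k,v')$ with $v'<v$ the value $0$. By the choice of $\beta_k$, the function $\sigma_{k+1}$ is good.

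Let $\eta=\bigcup_k\sigma_k\in2^{\delta\times\omega}$. On input $\eta$, the procedure reads exactly the ordinals $\beta_k$ and the numbers $y_k$, and it accepts every $y_k$. Indeed, (2) holds because $y_k\in Y_\sigma$, and (3) holds because $\eta\re\gamma_k\in Z_N$. So $a_\delta(\eta)$ is an infinite subset of $Y$, a contradiction.

Finally, by (2), a member of $\A$ that has infinite intersection with a fiber of $\pi_0$ is almost contained in that fiber. So $\A$ is infinite, and hence MAD.
\end{proof}

\begin{Cor}
If $\non(\mathcal M)$, $\non(\mathcal N)$ or $\dd$ equals $\aleph_1$, then $\ac=\aleph_1$.
\end{Cor}

\begin{proof}
Given countably many infinite sets, the functions $\pi$ whose fibers all have infinite intersection with each of them form a comeager subset of $\omega^\omega$. They also have measure one for the product measure in which each coordinate takes the value $v$ with probability $2^{-v-1}$. So every nonmeager set and every non-null set is an $\omega$-splitting family of partitions.

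For the case $\dd=\aleph_1$, which is due to Raghavan and Shelah \cite{RS}, take a dominating family of $\aleph_1$ interval partitions. For each of them choose a function that is constant on its intervals and takes each value on infinitely many intervals.
\end{proof}

\section{Open problems}\label{sec:open}

Theorems \ref{thm:gap} and \ref{thm:ccc} leave only one type of configuration of $\bb<\aB$ with regular values untouched. The corresponding problem for $\aaa$ is also unsolved, as far as we know; see \cite{RSt}.

\begin{Question}
Is it consistent that $\bb=\aleph_1$ and $\aB>\aleph_2$?
\end{Question}

Although the measurable cardinal is collapsed in our model, Lemma \ref{lem:average} depends on it.

\begin{Question}
Can the consistency of $\dd<\aB$ be proved without large cardinals?
\end{Question}

Brendle and Raghavan asked whether an $\omega$-splitting family of $\aleph_1$ sets suffices for $\ac=\aleph_1$. By Theorem \ref{thm:split}, a positive answer to our last question would settle this.

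\begin{Question}
If there is an $\omega$-splitting family of $\aleph_1$ subsets of $\omega$, is there an $\omega$-splitting family of $\aleph_1$ partitions?
\end{Question}

\begin{thebibliography}{99}

\bibitem{BJ} T. Bartoszy\'nski and H. Judah, \emph{Set Theory: On the Structure of the Real Line}, A K Peters, 1995.

\bibitem{Br98} J. Brendle, \emph{Mob families and mad families}, Arch. Math. Logic 37 (1998), 183--197.

\bibitem{Br07} J. Brendle, \emph{Mad families and ultrafilters}, Acta Univ. Carolin. Math. Phys. 48 (2007), no.~2, 19--35.

\bibitem{BF} J. Brendle and V. Fischer, \emph{Mad families, splitting families and large continuum}, J. Symbolic Logic 76 (2011), 198--208.

\bibitem{BK} J. Brendle and Y. Khomskii, \emph{Mad families constructed from perfect almost disjoint families}, J. Symbolic Logic 78 (2013), 1164--1180.

\bibitem{BR} J. Brendle and D. Raghavan, \emph{Bounding, splitting, and almost disjointness}, Ann. Pure Appl. Logic 165 (2014), 631--651; arXiv:1211.5170.

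\bibitem{CG} Y. J. Castro and O. Guzm\'an, \emph{How many analytic sets are needed to form a MAD family?}, preprint, 2025.

\bibitem{Dow} A. Dow, \emph{Sequential order under PFA}, Canad. Math. Bull. 54 (2011), 270--276.

\bibitem{GHM} O. Guzm\'an, M. Hru\v s\'ak and A. Mart\'inez-Celis, \emph{Canjar filters II: proofs of $\bb<\sss$ and $\bb<\aaa$ revisited}, RIMS K\^oky\^uroku 1895 (2014).

\bibitem{GK} O. Guzm\'an and D. Kalajdzievski, \emph{The ultrafilter and almost disjointness numbers}, Adv. Math. 386 (2021), 107805.

\bibitem{Ma} A. R. D. Mathias, \emph{Happy families}, Ann. Math. Logic 12 (1977), 59--111.

\bibitem{MRS} H. Mildenberger, D. Raghavan and J. Stepr\=ans, \emph{Splitting families and complete separability}, Canad. Math. Bull. 57 (2014), 119--124.

\bibitem{PG} J. de J. Pelayo G\'omez, \emph{$\dd=\omega_1$ implies $\aaa=\omega_1$}, arXiv:2610.00639.

\bibitem{RS} D. Raghavan and S. Shelah, \emph{Comparing the closed almost disjointness and dominating numbers}, Fund. Math. 217 (2012), 73--81; arXiv:1110.6690.

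\bibitem{RSt} D. Raghavan and J. Stepr\=ans, \emph{The almost disjointness invariant for products of ideals}, arXiv:2106.15650.

\bibitem{ST} D. Schrittesser and A. T\"ornquist, \emph{The Ramsey property implies no mad families}, Proc. Natl. Acad. Sci. USA 116 (2019), 18883--18887.

\bibitem{Sh} S. Shelah, \emph{Two cardinal invariants of the continuum $(\dd<\aaa)$ and FS linearly ordered iterated forcing}, Acta Math. 192 (2004), 187--223.

\bibitem{To} A. T\"ornquist, \emph{Definability and almost disjoint families}, Adv. Math. 330 (2018), 61--73.

\end{thebibliography}

\end{document}
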